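\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sTb}{\overline{\mathsf{T}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\wH}{\widetilde{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
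\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}

\begin{document}

\title[Spin chains for higher rank Onsager algebras]{Interacting spin chains for higher rank Onsager algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uglov and Ivanov asked in 1995 whether their $sl_m$-Onsager algebra has spin chain representations that cannot be mapped onto free fermions. A positive answer is given. More generally, every current algebra on an affine curve, and in particular every generalized Onsager algebra of affine type, is represented faithfully by local translation invariant Hamiltonians (not required to be Hermitian). On a ring of $L$ sites these generate a Lie algebra of rank at least of order $L^2$, whereas free fermions only allow a rank of order $L$. The construction rests on a higher rank analog of the superintegrable chiral Potts chain, whose ferromagnetic sector is shown to have an Ising-like spectrum.
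\end{abstract}

\maketitle

{\small MSC: 81R10; 81R12; 81R50; 82B23.}

{\small {\bf Keywords}: Generalized Onsager algebras; Dolan-Grady relations; Superintegrable chiral Potts model; Quantum groups at roots of unity.}

\section{Introduction}

The Onsager algebra $\cO$ underlies the first solution of the planar Ising model \cite{On}. It has two generators $A_0,A_1$, subject to the Dolan-Grady relations \cite{DG,Da}. If two spin chain Hamiltonians satisfy these relations, their linear combinations have infinitely many conserved charges and an Ising-like spectrum. On a finite chain, $\cO$ acts through a finite dimensional quotient. In \cite{BC}, following \cite{BBC}, the quotients introduced by Davies were given an FRT presentation and interpreted as generalized classical Askey-Wilson algebras $aw(3M)$. The Ising chain itself is a model of free fermions. That $\cO$ reaches further was discovered by von Gehlen and Rittenberg \cite{GR}, who realized it in the superintegrable chiral Potts chain.\vspace{1mm}

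Higher rank analogs of $\cO$ start with the work of Uglov and Ivanov \cite{UI}. For $m\geq3$, their $sl_m$-Onsager algebra has generators $\mathbf e_i$, $i\in\ZZ/m\ZZ$, and relations
\begin{equation}\label{UI}
[\mathbf e_i,[\mathbf e_i,\mathbf e_j]]=\mathbf e_j\quad\text{if } j=i\pm1\ ,\qquad [\mathbf e_i,\mathbf e_j]=0\quad\text{otherwise}.
\end{equation}
Other types are treated in \cite{DU,St}, and the FRT presentation and Askey-Wilson quotients in \cite{BCP}. The only spin chains found in \cite{UI} are inhomogeneous Ising chains. That paper singles out the following problem: find representations of (\ref{UI}) giving models that cannot be mapped onto free fermions, or prove that there are none. Lattice models for related generalized Onsager algebras have been built from generalized Clifford algebras \cite{Mi}, but to our knowledge the problem has remained open. The extension to higher rank of the Onsager symmetry of XXZ chains at roots of unity \cite{VOF,VMY} is also listed as open in \cite{VMY}.\vspace{1mm}

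In this paper, the problem of Uglov and Ivanov is solved for all affine types (Theorems \ref{thmain} and \ref{thUI}). The meaning of `free fermions' is fixed in Definition \ref{deffree}. There are two steps. First, for all $n\geq2$ and odd $N\geq3$, the Lie algebra $\cO_n$ of polynomials $f\in sl_n[t]$ with $f(0)$ upper and $f(1)$ lower triangular is generated by nearest neighbour Hamiltonians on a chain of Steinberg modules of $U_q(gl_n)$, $q^N=1$ (Theorem \ref{thlocal}). One has $\cO_2\cong\cO$, and the spectrum involves the polynomials of the $N$-state superintegrable chiral Potts chain (Theorem \ref{thising}). Secondly, this chain is coupled to gauge fields with values in the small quantum group. Lusztig's divided powers then become local, and they supply the constant matrices that $\cO_n$ lacks. The Hamiltonians act on complex vector spaces, and no Hermiticity is claimed.\vspace{1mm}

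Several ideas come from earlier work. Transfer matrices with a cyclic auxiliary space go back to \cite{BS}, and the averaged monodromy matrix that governs them is studied in \cite{T93}. For $sl_2$, Onsager generators are extracted from such transfer matrices in \cite{VOF,VMY}. Divided powers are known as non-local symmetries of spin chains \cite{DFM,WCCLV}. The gauging map is a Hopf algebra form of Kramers-Wannier duality, in the spirit of \cite{NS}.

\section{The Steinberg module and its deformations}
In this section, the Yang-Baxter algebra of $gl_n$ at a root of unity is recalled. The tensor powers of the Steinberg module are shown to be simple, and their deformations are classified. Throughout, $n\geq 2$, $N\geq3$ is odd, $q=-e^{i\pi/N}$ and $\omega=q^2$. Both $q$ and $\omega$ have order $N$.

\subsection{The Yang-Baxter algebra}
With $E_{ij}$ the $n\times n$ matrix units, set
\begin{align*}
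R(w)={}&(1-\omega w)\sum_iE_{ii}\otimes E_{ii}+q(1-w)\sum_{i\neq j}E_{ii}\otimes E_{jj}\\
&+(1-\omega)\sum_{i<j}\big(wE_{ij}\otimes E_{ji}+E_{ji}\otimes E_{ij}\big)\ .
\end{align*}

\begin{defn} For $k\geq1$, the algebra $Y_k$ is generated by the coefficients of an $n\times n$ matrix polynomial $T(u)$ of degree at most $k$, whose coefficient of $u^0$ is lower triangular and whose coefficient of $u^k$ is upper triangular, subject to
\begin{equation}\label{RTT}
R_{12}(u/u')T_1(u)T_2(u')=T_2(u')T_1(u)R_{12}(u/u')\ .
\end{equation}
\end{defn}

The coproduct $T_{ij}\mapsto\sum_aT_{ia}\otimes T_{aj}$ maps $Y_{k+l}$ to $Y_k\otimes Y_l$. The entry $T_{ij}$ is given the weight $\varepsilon_i-\varepsilon_j\in\ZZ^n$, and weights are ordered lexicographically. A \emph{highest vector} is a vector killed by all $T_{ij}(u)$ with $i<j$, on which each $T_{ii}(u)$ acts by a scalar polynomial $a_i(u)$. Two known facts are used, see \cite[Section 1]{T93}, and \cite{MRS} for the quantum determinant.
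\begin{itemize}
\item[(a)] The coefficients of $\cT_{ij}(u^N)=\prod_{r=0}^{N-1}T_{ij}(\omega^ru)$ are central, and the coproduct sends $\cT_{ij}$ to $\sum_a\cT_{ia}\otimes\cT_{aj}$.
\item[(b)] The quantum determinant is central and group-like. On a highest vector it acts by $\prod_ia_i(\omega^{i-1}u)$.
\end{itemize}

\begin{defn} Let $\cP$ be the associative algebra of $n\times n$ matrix polynomials $f(t)$ such that $f(0)$ is upper triangular and $f(1)$ is lower triangular. The Lie algebra of its traceless elements is denoted $\cO_n$. We write $s=t(1-t)$ and $Z_i=E_{ii}-E_{i+1,i+1}$.
\end{defn}

The change of variable $t=1/(1-v)$ turns $\cT(v)$ into an element
\[
g(t)=(1-v)^{-k}\,\cT(v)
\]
of $\cP$, of degree at most $k$, with coefficients in the centre of $Y_k$. It is called the \emph{average} of $T$. By (a), averages are multiplied under tensor products.

\begin{rem} The Lie algebra $\cO_n$ is generated by its elements of degree at most one. Indeed, these include $tZ_i$, and $(1-t)E_{ij}$, $tE_{ji}$ for $i<j$. For $n=2$ it is the Onsager algebra (compare \cite{KLV}), with
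\[
A_0=2\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad A_1=2\begin{pmatrix}2t-1&2-2t\\2t&1-2t\end{pmatrix}.
\]
\end{rem}

The next lemma is the spanning half of a PBW theorem, see \cite{GM}.

\begin{lem}\label{lemPBW} Order the pairs $(i,a)$ lexicographically according to $(a-i,i)$. The coefficients of $T_{ia}(u)$ generate a commutative subalgebra $C_{ia}$, and $Y_k$ is spanned by the product of the $C_{ia}$ taken in increasing order.
\end{lem}
\begin{proof} Let $[ia]$ be the span of the coefficients of $T_{ia}(u)$. The entries of (\ref{RTT}) give the commutativity of $C_{ia}$, and $[ia][jb]=[jb][ia]$ if $i=j$ or $a=b$. Otherwise, they show that $[ia][jb]$ lies both in $[jb][ia]+[ja][ib]$ and in $[jb][ia]+[ib][ja]$. In this last case, if $(i,a)$ comes after $(j,b)$, then $\min(a-j,b-i)<a-i$. So any disordered word is a combination of lexicographically smaller words of the same length.
\end{proof}

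It follows in the usual way that a finite dimensional graded simple module has a one-dimensional top weight space, spanned by a highest vector. Such a module is determined by its top weight and the $a_i(u)$, and it remains simple when the grading is forgotten.

\subsection{Tensor powers of the Steinberg module}
The algebra $U_q(gl_n)$ is the quotient of $Y_1$ in which $T(u)=\sT-u\sTb$ with $\sT_{ii}\sTb_{ii}=1$. By its PBW theorem \cite[Corollary 2.2]{GM}, it is free of finite rank over the central subalgebra generated by the $\sT_{ij}^N$, $\sTb_{ij}^N$. The only relations among these are $\sT_{ii}^N\sTb_{ii}^N=1$. Setting $\sT_{ij}^N=\sTb_{ij}^N=\delta_{ij}$ gives the small quantum group $\tilde\fu$ of $gl_n$.

Let $V$ be the Weyl module with highest weight $\lambda_i=(1-N)(i-1)$. This is the Steinberg module. It is simple and projective over $\tilde\fu$ \cite[Chapter 9]{PW}. The generator $\sT_{ii}$ acts by $q^{\mu_i}$ on vectors of weight $\mu$, and up to a monomial
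\begin{equation}\label{char}
\ch V=\prod_{i<j}\frac{z_i^N-z_j^N}{z_i-z_j}\ ,\qquad \dim V=N^{n(n-1)/2}\ .
\end{equation}
As a $Y_1$-module, $V$ has $a_i(u)=q^{i-1}(1-\omega^{1-i}u)$ and average $g=1$. The top vector of any tensor power of $V$ is denoted $\Omega$.

\begin{prop}\label{propsimple} The $Y_k$-module $V^{\otimes k}$ is simple.
\end{prop}
\begin{proof} By (b), the quantum determinant acts on $V^{\otimes k}$ by a non-zero multiple of $(1-u)^{nk}$. Consider a factor of a graded composition series, with top weight $\mu$ and eigenvalues $a'_i(u)$. Each $a_i'$ has degree $k$, constant term $q^{\mu_i}$ and leading coefficient $(-1)^kq^{-\mu_i}$. By (b) again, $a'_i(u)=q^{\mu_i}(1-\omega^{1-i}u)^k$. Comparing leading coefficients gives $\mu_i\equiv k(i-1)$ modulo $N$, so that $a_i'=a_i^k$.

Thus all factors are copies of one module $M$, with gradings shifted by elements of $N\ZZ^n$. Therefore $(\ch V)^k=\phi\cdot\ch M$ for a Laurent polynomial $\phi$ in $z_1^N,\dots,z_n^N$. If $\phi$ were not a monomial, by (\ref{char}) it would be divisible by some $z_i-\omega^rz_j$. Being invariant under $z_j\mapsto\omega z_j$, it would then be divisible by $z_i-z_j$, which does not divide $\ch V$. So $\phi$ is a monomial. Its coefficient is $1$, since the top weight of $V^{\otimes k}$ has multiplicity one.
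\end{proof}

\subsection{Deformations}
Let $A$ be a finite dimensional commutative local $\CC$-algebra with maximal ideal $\fm$, and let $\cG(A)$ be the group $1+\cP\otimes\fm$. A \emph{deformation} of $V^{\otimes k}$ is an $A$-linear action of $Y_k$ on $V^{\otimes k}\otimes A$ which reduces to the given one modulo $\fm$. Isomorphisms are required to reduce to the identity. By Proposition \ref{propsimple} and Nakayama's lemma, the endomorphisms of a deformation are the scalars in $A$. In particular, its average is an element of $\cG(A)$.

For $A=\CC[\epsilon]/(\epsilon^2)$, a deformation is written $T+\epsilon\dot T$ and its average $1+\epsilon f$. The map $\dot T\mapsto f$ is linear. We say that $\dot T$ has weight $\beta$ if each $\dot T_{ij}$ shifts weights by $\varepsilon_i-\varepsilon_j+\beta$. The homogeneous components of a first order deformation are again deformations. For $\dot T$ of weight $\beta$,
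\begin{equation}\label{weight}
f_{ij}=0\quad\text{unless}\quad\beta=N(\varepsilon_j-\varepsilon_i)\ .
\end{equation}

\begin{lem}\label{lemrigid} A first order deformation of $X=V^{\otimes k}$ with $f=0$ is trivial.
\end{lem}
\begin{proof} By (\ref{weight}), we may assume that $\dot T$ has a weight $\beta$. Then $E=X\oplus\epsilon X$ is a graded $Y_k$-module, where $\epsilon$ has weight $-\beta$. It must be shown that $\epsilon X$ has a complement.

For $i\neq j$, the entry $T_{ij}(u)$ has $k$ commuting coefficients. On $E$ they satisfy $\cT_{ij}=0$. This is a system of $k$ homogeneous equations of degree $N$ whose only solution in $\CC^k$ is zero. Hence the image of $C_{ij}$ in $\End E$ has dimension at most $N^k$. By Lemma \ref{lemPBW}, a highest vector of $E$ generates a submodule of dimension at most $N^{kn(n-1)/2}=\dim X$. So if $\Omega\in E$ is a highest vector, it generates a complement.

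For $\beta>0$, $\Omega$ spans the top weight space of $E$ and is a highest vector. For $\beta=0$, it is killed by the $T_{ij}$ with $i<j$, and $T_{ii}\Omega=(a_i^k+\epsilon b_i)\Omega$ with $\deg b_i\leq k$. The condition $f_{ii}=0$ reads $\sum_r(b_i/a_i^k)(\omega^ru)=0$. The possible poles of these $N$ terms are distinct. So $b_i/a_i^k$ is constant, hence zero, and $\Omega$ is again a highest vector.

For $\beta<0$, the top weight space of $E$ is spanned by $\epsilon\Omega$. The homogeneous linear form dual to it is killed on the right by the $T_{ij}$ with $i>j$, and it is an eigenvector of the $T_{ii}$. By the same count, it generates a right submodule of $E^*$ of dimension at most $\dim X$. This submodule maps onto the simple module $(\epsilon X)^*$, so the extension splits.
\end{proof}

\begin{thm}\label{thdef} For each $g\in\cG(A)$ of degree at most $k$, there is a deformation $M_k(g)$ of $V^{\otimes k}$ with average $g$. It is unique up to isomorphism.
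\end{thm}
\begin{proof} First, existence is proved for $k=1$. Write $(1-v)g=g'-vg''$. Choose a diagonal matrix $d\equiv1$ modulo $\fm$ with $d_{ii}^{2N}=g'_{ii}g''_{ii}$. Take the quotient of $U_q(gl_n)\otimes A$ by $\sT_{ij}^N=(d^{-N}g')_{ij}$ and $\sTb_{ij}^N=(d^{-N}g'')_{ij}$. It is free over $A$ and reduces to $\tilde\fu$. Since idempotents lift, the projective module $V$ lifts to an $A$-free module. As $d\otimes d$ commutes with $R$, the matrix $d(\sT-u\sTb)$ defines a deformation, and its average is $g$.

Now let $k$ be arbitrary. Being simple, $V^{\otimes k}$ has a universal deformation ring $\mathcal R_k$ \cite{Sc}. Let $\cP_k\subset\cP$ be the subspace of degree at most $k$, and $\mathcal S_k$ its completed local ring at $1$. The average defines a map $\mathcal S_k\to\mathcal R_k$, and the theorem says that it is bijective. It is surjective by Lemma \ref{lemrigid}.

Tensor products of $k$ deformations of $V$ show that its kernel is killed by pull-back along the multiplication map $(\cP_1)^k\to\cP_k$. Consider the differential of this map at diagonal matrices $\diag(l_{j1},\dots,l_{jn})$, $j=1,\dots,k$, where the $l_{ja}$ have degree one and distinct zeros. In the entry $(a,b)$, it is
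\[
(f_1,\dots,f_k)\mapsto\sum_i\,(f_i)_{ab}\prod_{j<i}l_{ja}\prod_{j>i}l_{jb}\ .
\]
The $k$ products are linearly independent, as is seen by evaluating successively at the zeros of $l_{1a},l_{2a},\dots$ They therefore span the polynomials of degree less than $k$, and the differential is onto $\cP_k$. So the Jacobian matrix has generically full rank. By the chain rule, the kernel of the pull-back of formal power series is stable under all partial derivatives. Being a proper ideal, it is zero.
\end{proof}

\section{Local charges for $\cO_n$ and Ising-like spectrum}
In this section, the deformations of Theorem \ref{thdef} are used as auxiliary spaces. Their transfer matrices represent the group $\cG(A)$, and the infinitesimal generators are local. Some of their eigenvalues are then determined.

\subsection{Local Hamiltonians}
Let $W$ be a finite dimensional vector space. Let $\cB(W)$ be the algebra of operators acting on finitely many sites of the chain $\bigotimes_{j\in\ZZ}W$. Its traceless part is denoted $\cB_0(W)$, and the translation by one site is denoted $\sigma$.

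\begin{defn} The Lie algebra of \emph{local Hamiltonians} is $\fL(W)=\cB_0(W)/(1-\sigma)\cB_0(W)$, with bracket $(h,h')\mapsto\sum_j[\sigma^jh,h']$. A representative $h$ is called a \emph{density}. Its \emph{ring sum} is the sum of its $L$ cyclic translates on $W^{\otimes L}$.
\end{defn}

Ring sums respect any given bracket for large $L$. Fix a basis of the traceless matrices in $\End W$. Products of these over non-empty finite sets of sites form a basis of $\cB_0(W)$, permuted freely by $\sigma$. Expanding $h$ in this basis shows that three conditions are equivalent: $h$ is zero in $\fL(W)$; its ring sums vanish for all large $L$; the derivation $\sum_j[\sigma^jh,\cdot\,]$ of $\cB(W)$ vanishes. If they hold and $h$ acts on the sites $1,\dots,k+1$, then $h=b-\sigma b$ with $b$ acting on $1,\dots,k$.

\begin{defn}\label{deffree} A sequence of finite dimensional representations $\pi_L$ of a Lie algebra $\fa$ is \emph{free fermionic} if, for some $C$ and all large $L$, $\pi_L(\fa)$ is a subquotient of the Lie algebra of elements of degree at most two in a Clifford algebra on $CL$ generators.
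\end{defn}

No locality is required of the map to fermions. The definition covers Jordan-Wigner transformations with a bounded number of boundary sectors, and hence the examples of \cite{On,UI}. Call \emph{rank} of a finite dimensional Lie algebra the rank of its Levi factor. The Lie algebra in the definition is $so_{CL+1}\oplus\CC$, so in the free fermionic case $\pi_L(\fa)$ has rank $O(L)$.

\subsection{Transfer matrices}
Let $M=M_k(g)$. The modules $M\otimes V$ and $V\otimes M$ are deformations of $V^{\otimes(k+1)}$ with the same average. By Theorem \ref{thdef}, there is an isomorphism $\check R:M\otimes V\to V\otimes M$. It is unique up to a factor in $1+\fm$, which is fixed by $\det\check R=1$. Applying $\check R$ successively $L$ times gives an intertwiner
\[
\bR:M\otimes V^{\otimes L}\to V^{\otimes L}\otimes M\ .
\]
Its trace over $M$ is denoted $\bt_k(g)\in\End(V^{\otimes L})\otimes A$. It depends only on the isomorphism class of $M$. For instance, $\bt_1(1)$ is the cyclic shift $S$.

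For $g=1+\epsilon f$, one has $\check R=1+\epsilon h$, where $h$ is the unique traceless solution of
\begin{equation}\label{density}
[\,h\,,\,T^{[1,k+1]}(u)\,]=T^{[1]}(u)\,\dot T^{[2,k+1]}(u)-\dot T^{[1,k]}(u)\,T^{[k+1]}(u)\ .
\end{equation}
Here superscripts indicate the sites on which the matrix entries act.

\begin{thm}\label{thlocal} For every $L\geq1$, there is a representation $H_L$ of the Lie algebra $\cP$ on $V^{\otimes L}$ with the following properties.
\begin{itemize}
\item[(i)] The operator $\tau(g)=S^{-k}\bt_k(g)$ does not depend on $k$ and is multiplicative in $g$. One has $\tau(e^{\epsilon f})=e^{\epsilon H_L(f)}$ for $f\in\cP$ and $\epsilon\in\fm$.
\item[(ii)] If $\deg f\leq k<L$, then $H_L(f)$ is the ring sum of the density $h$ in (\ref{density}).
\item[(iii)] The resulting homomorphism $H:\cP\to\fL(V)$ is injective on $\cO_n$.
\end{itemize}
In particular, $\cO_n$ is generated by nearest neighbour Hamiltonians.
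\end{thm}
\begin{proof} (i) By Theorem \ref{thdef}, $M_k(g)\otimes M_l(g')\cong M_{k+l}(gg')$. The intertwiner of this module is $(\check R\otimes1)(1\otimes\check R')$, since that operator has determinant one. Taking traces,
\[
\bt_{k+l}(gg')=\bt_k(g)\,\bt_l(g')\ .
\]
In particular $\bt_{k+1}(g)=S\,\bt_k(g)=\bt_k(g)\,S$. So $\tau$ is a well-defined homomorphism, natural in $A$. Define $H_L$ by $\tau(1+\epsilon f)=1+\epsilon H_L(f)$ for $\epsilon^2=0$. This map is linear. It preserves brackets, because the group commutator of $1+\epsilon_1f$ and $1+\epsilon_2f'$ is $1+\epsilon_1\epsilon_2[f,f']$ when $\epsilon_1^2=\epsilon_2^2=0$. The exponential formula follows by naturality from $e^{(\epsilon_1+\dots+\epsilon_r)f}=\prod_i(1+\epsilon_if)$, where all $\epsilon_i^2=0$.

(ii) On $V^{\otimes(k+L)}$ one has $\bR=1+\epsilon\sum_{j=1}^Lh^{[j,j+k]}$. The trace joins the last $k$ output sites to the first $k$ input sites. It sends $1$ to $S^k$. For $k<L$, it sends $h^{[j,j+k]}$ to $h^{[j,j+k]}S^k$, with the sites now read modulo $L$.

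(iii) Suppose that $h=b-\sigma b$. Replace $\dot T$ by the isomorphic deformation $\dot T+[b,T]$. Then the right-hand side of (\ref{density}) vanishes, and the rational function $C=\dot TT^{-1}$ satisfies
\[
C^{[2,k+1]}=(T^{[1]})^{-1}\,C^{[1,k]}\,T^{[1]}\ .
\]
So $C$ acts trivially on its last site and, by induction, on all sites. Thus $C(u)$ is a numerical matrix commuting with $T^{[1]}(u)$. The entries of $T^{[1]}$ are non-zero, and comparing their weights shows that $C$ is scalar. Then $\dot T=C(u)T$, and $f$ is a scalar matrix.
\end{proof}

By (\ref{weight}), for $f=a(t)E_{ij}$ one may choose $\dot T$, and hence $h$, homogeneous. Therefore, for all $L\geq1$,
\begin{equation}\label{Hweight}
H_L(a(t)E_{ij})\quad\text{shifts weights by}\quad N(\varepsilon_j-\varepsilon_i)\ .
\end{equation}

\subsection{Eigenvalues}
Two kinds of vectors $\psi\in V^{\otimes L}$ are considered, each with a polynomial $Q$ and an integer $\nu$. For the vacuum $\psi=\Omega$, set $Q=1$ and $\nu=0$. For the one-magnon vector $\psi=T_{21}(u)\Omega$, where
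\begin{equation}\label{Bethe}
\Big(\frac{1-u}{q-q^{-1}u}\Big)^L=1\ ,\qquad u^N\neq1\ ,
\end{equation}
set $Q(x)=1-ux$ and $\nu=1$. This vector is non-zero, since its component excited at the first site has the coefficient $(1-u)^{L-1}$. Define
\begin{equation}\label{p}
p_\psi(x)=\sum_{r=0}^{N-1}\frac{q^{r(L-2\nu)}}{Q(\omega^{-r}x)\,Q(\omega^{-r-1}x)}\Big(\frac{x^N-1}{x-\omega^r}\Big)^L\ .
\end{equation}
Expressions of this form are familiar from the superintegrable chiral Potts model \cite{Ba,T90}. By (\ref{Bethe}), the poles of consecutive terms cancel. Moreover $p_\psi(1)\neq0$, and $p_\psi(\omega x)$ is proportional to $p_\psi(x)$. So $p_\psi$ is a monomial times $\prod_j(x^N-X_j)$, with $X_j\neq0,1$. The numbers $t_j=X_j/(X_j-1)$, listed with multiplicity, are called the \emph{points of} $\psi$. They differ from $0$ and $1$.

\begin{prop}\label{propeig} Let $L\geq2$ and $a\in s\,\CC[t]$. Then
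\[
H_L(aZ_i)\,\psi=-\sum_ja(t_j)\,\psi\ ,
\]
for all $i$ if $\psi=\Omega$, and for $i=1$ if $\psi$ is a one-magnon vector.
\end{prop}
\begin{proof} The case $n=2$ is computed in Appendix \ref{appA}. For general $n$, embed $\cO_2$ in the rows and columns $i,i+1$. Let $V'\subset V$ be the sum of the weight spaces in $\lambda+\ZZ(\varepsilon_i-\varepsilon_{i+1})$. The corresponding $2\times2$ block of $q^{1-i}T(\omega^{i-1}u)$ makes $V'$ the Steinberg module for $n=2$, and this rescaling does not change averages.

For $f\in\cO_2$ of degree at most one, choose $\dot T$ and $h$ with weights in $\ZZ(\varepsilon_i-\varepsilon_{i+1})$. Restrict the same block of (\ref{density}) to $V'\otimes V'$. The terms with an intermediate matrix index other than $i,i+1$ vanish, because one of their factors raises the weight beyond those of $V$. What remains is (\ref{density}) for $n=2$. So on $V'^{\otimes L}$ the operator $H_L(f)$ differs from its $n=2$ version by a scalar. Such $f$ generate $\cO_2$, so the two representations agree on all commutators. Finally, $s\,\CC[t]Z_i=[(1-t)\CC[t]E_{i,i+1},\,tE_{i+1,i}]$.
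\end{proof}

\begin{thm}\label{thising} Let $L\geq2$, and let $t_j$ be the points of $\Omega$. There is a linear form $\chi$ on $\cO_n$, depending only on the diagonal entries of $f(0)$ and $f(1)$, with the following property. If $f\in\cO_n$ and $\xi_1(t),\dots,\xi_n(t)$ are the eigenvalues of $f(t)$, then for every choice of signs
\[
\chi(f)+\frac12\sum_j\sum_{a<b}\pm\big(\xi_a(t_j)-\xi_b(t_j)\big)
\]
is an eigenvalue of $H_L(f)$.
\end{thm}
\begin{proof} By (\ref{Hweight}), $\Omega$ is killed by the strictly lower triangular elements of $\cO_n$ and is an eigenvector of the diagonal ones. Let $\rho$ be the half-sum of the positive roots of $sl_n$. By Proposition \ref{propeig}, the eigenvalue is $\chi(f)-\sum_j\rho(f(t_j))$, where $\chi$ vanishes on multiples of $s$. Extended by zero on off-diagonal elements, $\chi$ is a character of $\cO_n$.

For each point of multiplicity $l$, take the simple $sl_n$-module with lowest weight $-l\rho$, evaluated at that point. The tensor product of these modules and of $\chi$ is a simple $\cO_n$-module with the same lowest weight as $\Omega$. It is therefore the simple quotient of the submodule generated by $\Omega$. For $l=1$ the weights are the $\frac12\sum_{a<b}\pm(\varepsilon_a-\varepsilon_b)$, and for general $l$ every sum of $l$ of these is a weight.
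\end{proof}

In a free model the points would not depend on the rapidity $u$ of the magnon. Here they do, and this has the following consequence, proved in Appendix \ref{appB}.

\begin{prop}\label{propcount} There is $c>0$ such that, for all large $L$, the one-magnon vectors have together at least $cL^2$ distinct points.
\end{prop}

\section{Current algebras and the problem of Uglov and Ivanov}
The algebra $\cO_n$ has no non-zero semisimple subalgebra, whereas the algebra (\ref{UI}) contains $so_m$. In this section, the missing constant matrices are obtained from the quantum Frobenius map and made local by gauging. From now on, $n$ and $N$ are coprime.

\subsection{The Frobenius action on local Hamiltonians}
Let $U$ be Lusztig's divided power form of $U_q(sl_n)$, with $\mathsf K_i^N=1$. Let $\fu\subset U$ be the small quantum group, generated by the $\mathsf E_i,\mathsf F_i,\mathsf K_i$. Below, $x$ stands for one of the divided powers $\mathsf E_i^{(N)},\mathsf F_i^{(N)}$. The following facts are standard \cite{Lu}:
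\begin{equation}\label{Lus}
[x,\fu]\subset\fu\ ,\qquad\Delta(x)-x\otimes1-1\otimes x\in\fu\otimes\fu\ .
\end{equation}
Moreover, on the $\fu$-invariants of a finite dimensional $U$-module, the elements $x$ act as the Chevalley generators of $\fg=sl_n$, and a vector of weight $N\beta$ has $\fg$-weight $\beta$.

In particular, $\fg$ acts on $\Hom_\fu(X,X')$ for finite dimensional $U$-modules $X,X'$. By (\ref{Lus}), the action is $x\cdot a=xa-ax$. It obeys the Leibniz rule for compositions and tensor products.

Let $\cI\subset\cB(V)$ be the union of the algebras $\End_\fu(V^{\otimes I})$ over all finite intervals $I$. Let $\cI_0$ be its traceless part and $\fH=\cI_0/(1-\sigma)\cI_0$. Then $\fH$ is a Lie algebra on which $\fg$ acts by derivations.

\begin{lem}\label{leminj} The map $\fH\to\fL(V)$ is injective.
\end{lem}
\begin{proof} Suppose that $b-\sigma b\in\cI$. Then $b-\sigma^lb\in\cI$ for all $l\geq1$. For large $l$, this gives an operator $b\otimes1\otimes1-1\otimes1\otimes b'$ commuting with $\fu$ on some $V^{\otimes I}\otimes V\otimes V^{\otimes I'}$. It follows that $\mathsf K_ib\mathsf K_i^{-1}-b$ is a traceless scalar, hence zero. Each $z\in\{\mathsf E_i,\mathsf F_i\}$ has coproduct $z\otimes K'+K''\otimes z$, where one of $K',K''$ is $1$ and the other is $\mathsf K_i^{\pm1}$. Therefore
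\[
[z,b]\otimes K'\otimes K'=K''\otimes K''\otimes[z,b']\ .
\]
As $K'$ and $K''$ are not proportional on $V$, one gets $[z,b]=0$. So $b\in\cI$.
\end{proof}

\begin{prop}\label{propFrob} The subalgebra $H(s^2sl_n[s])$ lies in $\fH$. There is an isomorphism $\theta:\fg\to sl_n$ such that $z\cdot H(f)=H([\theta(z),f])$ for all $z\in\fg$ and $f\in s^2sl_n[s]$.
\end{prop}
\begin{proof} Firstly, we show that $H(s\,gl_n)$ is a $\fg$-submodule of $\fH$. The space $s\,gl_n$ consists of the $f\in\cP_2$ with $f(0)=f(1)=0$. For such $f$, consider the coefficients of $u^0$ and $u^2$ of $T(u)$ acting on $M_2(1+\epsilon f)$. The $N$-th powers of their entries are $\delta_{ij}$. Corresponding diagonal entries commute, and their product is an $N$-th root of unity congruent to $1$ modulo $\epsilon$, hence equal to $1$. So these two matrices define an action of $\tilde\fu$. Since $V^{\otimes2}$ is projective over $\tilde\fu$, we may assume that this action is undeformed, that is $\dot T(u)=uJ$. Conversely, any deformation of this form has $f\in s\,gl_n$. The coefficients of $u^0$ and $u^3$ in (\ref{density}) now give $h\in\cI$.

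Make $\CC^n$ a $U$-module by $\sT-w\sTb=q^{-1}R(w)$. The extreme coefficients in $u$ of (\ref{RTT}) say that $T(u')$, composed with the flip, is an intertwiner $X\otimes\CC^n\to\CC^n\otimes X$. For $X=V$ and $X=\CC^n$ this holds for generic $q$, so these maps are $U$-intertwiners and are killed by $\fg$. For the deformed module it says that $J$ is a $\fu$-intertwiner. Both (\ref{density}) and the linearization of (\ref{RTT}) are linear equations in $(J,h)$, formed by composing and tensoring with the above $U$-intertwiners. So $(x\cdot J,x\cdot h)$ solves them too. As $x\cdot h$ is traceless, it is a density of $H(f')$ for some $f'\in s\,gl_n$.

Secondly, we identify the action. Taking brackets, each $H(s^asl_n)$ with $a\geq2$ is a $\fg$-submodule of $\fH$. By Theorem \ref{thlocal} (iii), an element of $\fg$ acts on it through a map $D_a\in\End(sl_n)$, and
\[
D_{a+b}[X,X']=[D_aX,X']+[X,D_bX']\qquad(X,X'\in sl_n)\ .
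\]
The differences $D'_a=D_{a+1}-D_a$ satisfy $D'_{a+b}[X,X']=[D'_aX,X']=[X,D'_bX']$. So they do not depend on $a$, and by Schur's lemma they equal a scalar $c$. Then $D_a-ac$ is a derivation of $sl_n$ independent of $a$, and it is inner. This defines a homomorphism $\fg\to sl_n\oplus\CC$, whose second component vanishes since $\fg$ is simple. The first component $\theta$ is not zero, because $H(s^2E_{12})$ has a density of non-zero weight.
\end{proof}

\subsection{Gauging the small quantum group}

\begin{lem} The $U$-module $G=V^{\otimes3}$ is free over $\fu$.
\end{lem}
\begin{proof} Let $\fu^0$ be the subalgebra generated by the $\mathsf K_i$. By simplicity and (\ref{char}), $V$ is induced from the character $(N-1)\rho$ of one Borel subalgebra of $\fu$, and from the opposite character of the other one. The tensor identity for induced modules gives $V\otimes V\cong\fu\otimes_{\fu^0}\CC$, and then $G\cong\fu\otimes_{\fu^0}V$. The factors of (\ref{char}) with $j=i+1$ show that the weights of $V$ are equidistributed modulo $N$ times the root lattice. Since $n$ and $N$ are coprime, this means that $V$ is free over $\fu^0$.
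\end{proof}

Fix an isomorphism of $\fu$-modules $G\cong\fu\otimes\CC^l$ and a non-zero vector $\eta\in1\otimes\CC^l$. The factor $\CC^l$ is left implicit. With $\mathsf S$ the antipode, define an invertible element $\Phi\in\End(G)\otimes\fu$ by its action on $G\otimes X$, for any $\fu$-module $X$:
\[
\Phi(w\otimes\psi)=w_{(1)}\otimes\mathsf S(w_{(2)})\psi\ .
\]
The antipode axiom gives
\begin{equation}\label{Phi}
\Phi\,\Delta(z)\,\Phi^{-1}=z\otimes1\quad(z\in\fu)\ ,\qquad\Phi(\eta\otimes\psi)=\eta\otimes\psi\ .
\end{equation}

Consider the chain with sites $W_j=V_j\otimes G_j$, so that $W=V^{\otimes4}$. Let $\Phi_j$ be $\Phi$ acting on $G_j\otimes(G_{j-1}\otimes V_j)$. For $r\geq1$, introduce the $U$-module and the operator
\[
X_r=G_r\otimes\dots\otimes G_1\otimes G_0\otimes V_1\otimes\dots\otimes V_r\ ,\qquad\Psi_r=\Phi_r\cdots\Phi_1\ .
\]
By (\ref{Phi}), conjugation by $\Psi_r$ turns the action of $\fu$ on $X_r$ into its action on the factor $G_r$ alone.

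\begin{prop}\label{propgauge} There is a Lie algebra homomorphism $\kappa:\fg\ltimes\fH\to\fL(W)$ with the following property. For $a\in\fH$ and large $L$, the ring sum of $\kappa(a)$ preserves $V^{\otimes L}\otimes\eta^{\otimes L}$ and acts there as the ring sum of $a$.
\end{prop}
\begin{proof} For $a\in\End_\fu(V_i\otimes\dots\otimes V_j)$, set
\[
\kappa(a)=(\Phi_j\cdots\Phi_i)\,a\,(\Phi_j\cdots\Phi_i)^{-1}\ .
\]
The operator $a$ commutes with $\fu$ acting on $G_j\otimes\dots\otimes G_{i-1}\otimes V_i\otimes\dots\otimes V_j$. So $\kappa(a)$ commutes with $\fu$ acting on $G_j$, and hence with $\Phi_{j+1}$. The later gates do not meet the support of $\kappa(a)$, and the gates before $\Phi_i$ do not meet that of $a$. Thus $\kappa(a)=\Psi_ra\Psi_r^{-1}$ whenever $1\leq i\leq j\leq r$. It follows that $\kappa:\cI\to\cB(W)$ is a well-defined algebra homomorphism. It commutes with $\sigma$ and preserves tracelessness, so it induces a homomorphism $\fH\to\fL(W)$. The stated property follows from the second relation in (\ref{Phi}).

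For a divided power $x$, define on $G\otimes(G\otimes V)$ the traceless operator
\[
d(x)=\Phi\,\Delta(x)\,\Phi^{-1}-x\otimes1\ .
\]
It commutes with $\fu\otimes1$, by (\ref{Phi}) and $[x,\fu]\subset\fu$. So its copy $d_j(x)$ on $G_j\otimes(G_{j-1}\otimes V_j)$ commutes with all gates after $\Phi_j$. By (\ref{Lus}) and (\ref{Phi}), conjugation by $\Phi_1$ turns the action of $x$ on $X_r$ into $d_1(x)$ plus the action of $x$ on the same tensor product with $G_0\otimes V_1$ omitted. Iterating,
\[
\Psi_r\ x|_{X_r}\ \Psi_r^{-1}=x|_{G_r}+\sum_{j=1}^rd_j(x)\ .
\]
Let $\kappa(x)$ be the local Hamiltonian with density $d_1(x)$, and $\delta_x$ the corresponding derivation of $\cB(W)$. If $b$ acts on $W_1,\dots,W_{r-1}$, then $\Psi_r^{-1}b\Psi_r\in\End_\fu(X_r)$, and the last formula gives
\[
\delta_x(b)=\Psi_r\big(x\cdot(\Psi_r^{-1}b\Psi_r)\big)\Psi_r^{-1}\ .
\]
Any local operator can be translated as far from both ends as needed, for $r$ large. So the $\delta_x$ satisfy all the relations of the Chevalley generators of $\fg$, and $\delta_x(\kappa(a))=\kappa(x\cdot a)$ for $a\in\cI$. Since $\fL(W)$ acts faithfully on $\cB(W)$, the proposition follows.
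\end{proof}

\subsection{Interacting representations}

\begin{thm}\label{thmain} Let $n\geq2$, let $N\geq3$ be odd and coprime to $n$, and let $W=V^{\otimes4}$. There are an injective homomorphism $\wH:sl_n[y]\to\fL(W)$ and, for all large $L$, representations $\wH_L$ of $sl_n[y]$ on $W^{\otimes L}$ with the following properties.
\begin{itemize}
\item[(i)] For each $f$, the operator $\wH_L(f)$ is the ring sum of $\wH(f)$ when $L$ is large enough.
\item[(ii)] Let $\fa\subset sl_n[y]$ be a non-solvable Lie subalgebra, stable under multiplication by $y$. There is $c>0$ such that $\wH_L(\fa)$ has rank at least $cL^2$ for all large $L$. In particular, these representations of $\fa$ are not free fermionic.
\end{itemize}
\end{thm}
\begin{proof} Put $y=s^2$. For $X\in sl_n$ and $k\geq1$, define
\[
\wH(X)=\kappa(\theta^{-1}X)\ ,\qquad\wH(y^kX)=\kappa\big(H(s^{2k}X)\big)\ .
\]
This is a homomorphism by Propositions \ref{propFrob} and \ref{propgauge}. The Lie algebra $sl_n[y]$ is generated by $sl_n\oplus y\,sl_n$ with finitely many relations \cite[Section 12]{Dr}. For large $L$ the ring sums of the generators satisfy these relations. They define $\wH_L$, and (i) holds.

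The subalgebra $y\,sl_n[y]$ is generated by $y\,sl_n$. So by Proposition \ref{propgauge}, it acts on $V^{\otimes L}\otimes\eta^{\otimes L}$ through $H_L$. The kernel of $\wH_L$ is an ideal, hence of the form $P(y)\,sl_n[y]$. Let $t_j$ be the points of a one-magnon vector, and $y_j=t_j^2(1-t_j)^2\neq0$. Proposition \ref{propeig} gives
\[
\sum_jy_j\,P(y_j)\,b(y_j)=0\qquad\text{for all } b\in\CC[y]\ ,
\]
so $P$ vanishes at every $y_j$. By Proposition \ref{propcount}, the kernel of $\wH_L$ vanishes on a finite set $\Sigma_L$ of at least $cL^2$ points, for some $c>0$. Together with (i), this shows that $\wH$ is injective.

By Lagrange interpolation, the evaluation map $\fa\to\bigoplus_{y_0\in\Sigma_L}\fa(y_0)$ is surjective, and it factors through $\wH_L(\fa)$. Choose a non-zero element in the $n^2$-th term of the derived series of $\fa$. Wherever it does not vanish, $\fa(y_0)\subset sl_n$ is not solvable and has rank at least one. This excludes a bounded number of points, and (ii) follows.
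\end{proof}

\begin{thm}\label{thUI} Let $\mathfrak s$ be a finite dimensional simple Lie algebra and $\mathcal C$ an irreducible affine curve. Let a finite group $\Gamma$ act on both, and suppose that $\fa=(\mathfrak s\otimes\CC[\mathcal C])^\Gamma$ is not solvable. Then $\fa$ embeds in the Lie algebra of local Hamiltonians of a spin chain. The ring sums define representations of $\fa$ on all long rings, and these are not free fermionic.

This applies to all loop algebras and all generalized Onsager algebras of affine type. In particular, for each $m\geq3$, the relations (\ref{UI}) have a solution in translation invariant nearest neighbour Hamiltonians which is not free fermionic.
\end{thm}
\begin{proof} By Noether normalization, there is an invariant function $y$ such that $\CC[\mathcal C]$ is finite, hence free, over $\CC[y]$. The adjoint action of $\fa$ on $\mathfrak s\otimes\CC[\mathcal C]$ is faithful, $\CC[y]$-linear and traceless. It embeds $\fa$ in some $sl_n[y]$ as a subalgebra stable under $y$. Now apply Theorem \ref{thmain} with a suitable $N$.

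A generalized Onsager algebra of affine type is the fixed point subalgebra of the Chevalley involution in a possibly twisted loop algebra \cite{UI,St}. So it has the stated form, with $\mathcal C=\CC^\times$. Finally, finitely many local Hamiltonians become nearest neighbour ones when consecutive sites are grouped into blocks of a fixed size.
\end{proof}

\begin{rem} Since $\wH$ is injective, the integrals of motion of $\sum_ik_i\mathbf e_i$ constructed in \cite{UI,BCP} become infinitely many independent local charges. For $\fa=\cO$, the action on $L$ sites can factor through one of the algebras $aw(3M)$ of \cite{BC} only if $M$ is at least of order $L^2$. For the Ising chain, $M$ is of order $L$.
\end{rem}

\appendix

\section{Eigenvalues for $n=2$}\label{appA}
Here Proposition \ref{propeig} is proved for $n=2$ and any $L\geq1$. Set $\gamma_x(t)=1+(x^N-1)(1-t)$. For $x_1,x_2\in1+\fm$ and $g=\diag(\gamma_{x_1},\gamma_{x_2})$, the module $M_1(g)$ has a basis $e_0,\dots,e_{N-1}$ with
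\[
T_{11}e_r=a_re_r\ ,\quad T_{22}e_r=d_re_r\ ,\quad T_{21}e_r=e_{r+1}\ ,\quad T_{12}e_r=uc_re_{r-1}\ .
\]
Here $e_N=0$ and, in this appendix,
\begin{gather*}
a_r=q^{-r}(1-x_1\omega^ru)\ ,\qquad d_r=q^{r+1}(1-x_2\omega^{-r-1}u)\ ,\\
c_r=(1-\omega^r)(x_1-x_2\omega^{-r})\ .
\end{gather*}
One has $a_rd_{r-1}-uc_r=(1-x_1u)(1-x_2u)$. On $\Omega\in V^{\otimes L}$, the entries $T_{11}$ and $T_{22}$ act by $a=(1-u)^L$ and $d=(q-q^{-1}u)^L$. Put $\psi=T_{21}(u)\Omega$, with $u$ arbitrary for now.

By uniqueness, $\bR$ preserves weights. Write $\bR(e_r\otimes\varphi)=\sum_{r'}\bR_{r'r}\varphi\otimes e_{r'}$. Define $\alpha_r$ and $\phi_r$ by $\bR_{rr}\Omega=\alpha_r\Omega$ and $\bR_{r-1,r}\Omega=\phi_r$, with $\phi_0=\phi_N=0$. Apply the intertwining relations for $T_{21}(u)$ and $T_{22}(u)$ to $e_r\otimes\Omega$. The components along $e_{r+1}$ and $e_r$ of the first, and along $e_{r-1}$ of the second, read
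\begin{align}
a\,\alpha_{r+1}\Omega+d_r\bR_{r+1,r}\psi&=d\,\alpha_r\Omega\qquad(r\leq N-2)\ ,\label{A1}\\
a\,\phi_{r+1}+d_r\bR_{rr}\psi&=\alpha_ra_r\psi+T_{22}\phi_r\ ,\label{A2}\\
d\,d_r\,\phi_r&=\alpha_ruc_r\psi+d_{r-1}T_{22}\phi_r\ .\label{A3}
\end{align}
Evaluating (\ref{A1}) at the zero of $d_r$ gives
\[
\alpha_r=\beta(x_1,x_2)^L\,q^{rL}\Big(\frac{x_2-1}{x_2-\omega^r}\Big)^L\ ,
\]
where $\beta$ is the matrix element of $\check R$ between top vectors. Eliminating $T_{22}\phi_r$ from (\ref{A2}) and (\ref{A3}) gives, for $u^N\neq1$,
\[
\bR_{rr}\psi=\alpha_r\frac{(1-x_1u)(1-x_2u)}{d_rd_{r-1}}\,\psi+d\,\frac{\phi_r}{d_{r-1}}-a\,\frac{\phi_{r+1}}{d_r}\ .
\]
Condition (\ref{Bethe}) says that $a=d$, and then the last two terms cancel in the sum over $r$. So $\Omega$ and the one-magnon vectors are eigenvectors of $\bt_1(g)$.

Let $\psi$ now be any of these vectors. Divide its eigenvalue for $(x_1,x_2)=(1,x)$ by its eigenvalue for $(x,1)$, to which only $r=0$ contributes. With $\varrho(x)=\beta(1,x)/\beta(x,1)$, Theorem \ref{thlocal} (i) gives an identity of formal power series in $x-1$:
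\begin{equation}\label{A4}
\exp\big(-H_L(Z_1\log\gamma_x)\big)\,\psi=\Big(\varrho(x)\,\frac{N(x-1)}{x^N-1}\Big)^L\,\frac{p_\psi(x)}{p_\psi(1)}\,\psi\ .
\end{equation}

To find $\varrho$, take $L=1$ and $\psi=\Omega$. Since $q=\omega^{(N+1)/2}$, one has $p_\Omega=Nx^{(N-1)/2}$. By (\ref{Hweight}), the off-diagonal elements of $\cO_2$ act by zero on the $N$-dimensional space $V$, and hence so does $s\,\CC[t]Z_1$. The series $\log\gamma_x-N(1-t)\log x$ is divisible by $s$. So the eigenvalue on the left of (\ref{A4}) is a complex power of $x$, and the same holds for the expression in parentheses, which does not depend on $L$.

For general $L$, use $\gamma_x(0)=x^N$ and $\gamma_x(t_j)=(X_j-x^N)/(X_j-1)$. For some constant $c'$, (\ref{A4}) becomes
\[
H_L(Z_1\log\gamma_x)\,\psi=-\Big(c'\log\gamma_x(0)+\sum_j\log\gamma_x(t_j)\Big)\psi\ .
\]
Expanding in powers of $x^N-1$ shows that the same formula holds with $\log\gamma_x$ replaced by $(1-t)^k$, $k\geq1$. It therefore holds for all multiples of $s$, and for these the term with $c'$ vanishes.\qed

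\section{Counting the points}\label{appB}
Here Proposition \ref{propcount} is proved. The letter $c$ denotes positive constants independent of $L$.

The M\"obius transformation in (\ref{Bethe}) sends $u=0$ to the unit circle. So for large $L$, (\ref{Bethe}) has at least $cL$ solutions with $|u|\leq1/4$, at mutual distances at least $c/L$. Only these solutions are used.

The point $x_0=e^{i\pi/N}$ is equidistant from $1$ and $\omega$, and strictly farther from the other $\omega^r$. Near $x_0$, take the local coordinate $w=\log\frac{x-\omega}{x-1}$. Its value $w_0$ at $x_0$ is purely imaginary. Fix a small closed disc $|w-w_0|\leq\delta$ on which $|x|\leq2$, $x^N\neq0,1$, and $|x-\omega|<|x-\omega^r|$ for $r\neq0,1$. On this disc the terms $r=0,1$ dominate in (\ref{p}), and the equation $p_\psi(x)=0$ reads
\begin{equation}\label{B1}
e^{Lw}=\Theta_u(x)+O(e^{-cL})\ ,\qquad\Theta_u(x)=-q^{L-2}\,\frac{1-ux}{1-\omega^{-2}ux}\ .
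\end{equation}
The error term is holomorphic in $x$ and uniform in $u$. Since $|ux|\leq1/2$, the right-hand side has a holomorphic logarithm $\ell(w)$, bounded uniformly in $u$ and $L$. Let $k$ be an integer with $|2\pi ik/L-w_0|\leq\delta/2$. By Rouch\'e's theorem, for large $L$ the equation $Lw-\ell(w)=2\pi ik$ has a solution in the disc. So each $p_\psi$ has at least $cL$ distinct zeros there.

For two different solutions $u,u'$ of (\ref{Bethe}), one has on the disc
\[
|\Theta_u(x)-\Theta_{u'}(x)|=\frac{|x|\,|1-\omega^{-2}|\,|u-u'|}{|1-\omega^{-2}ux|\,|1-\omega^{-2}u'x|}\geq\frac cL\ ,
\]
because $\omega^2\neq1$. By (\ref{B1}), for large $L$ the two polynomials have no common zero in the disc. This gives at least $cL^2$ distinct zeros, and the map $x\mapsto x^N/(x^N-1)$ is at most $N$ to one.\qed

\begin{thebibliography}{WCCLV}

\bibitem[BBC]{BBC} P. Baseilhac, S. Belliard and N. Cramp\'e, \emph{FRT presentation of the Onsager algebras}, Lett. Math. Phys. \textbf{108} (2018) 2189.

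\bibitem[BC]{BC} P. Baseilhac and N. Cramp\'e, \emph{FRT presentation of classical Askey-Wilson algebras}, Lett. Math. Phys. \textbf{109} (2019) 2187.

\bibitem[BCP]{BCP} P. Baseilhac, N. Cramp\'e and R.A. Pimenta, \emph{Higher rank classical analogs of the Askey-Wilson algebra from the $sl_N$ Onsager algebra}, arXiv:1811.02763.

\bibitem[Ba]{Ba} R.J. Baxter, \emph{The superintegrable chiral Potts model}, Phys. Lett. A \textbf{133} (1988) 185.

\bibitem[BS]{BS} V.V. Bazhanov and Yu.G. Stroganov, \emph{Chiral Potts model as a descendant of the six-vertex model}, J. Stat. Phys. \textbf{59} (1990) 799.

\bibitem[DU]{DU} E. Date and K. Usami, \emph{On an analog of the Onsager algebra of type $D_n^{(1)}$}, Contemp. Math. \textbf{343} (2004) 43.

\bibitem[Da]{Da} B. Davies, \emph{Onsager's algebra and superintegrability}, J. Phys. A \textbf{23} (1990) 2245; \emph{Onsager's algebra and the Dolan-Grady condition in the non-self-dual case}, J. Math. Phys. \textbf{32} (1991) 2945.

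\bibitem[DFM]{DFM} T. Deguchi, K. Fabricius and B.M. McCoy, \emph{The $sl_2$ loop algebra symmetry of the six-vertex model at roots of unity}, J. Stat. Phys. \textbf{102} (2001) 701.

\bibitem[DG]{DG} L. Dolan and M. Grady, \emph{Conserved charges from self-duality}, Phys. Rev. D \textbf{25} (1982) 1587.

\bibitem[Dr]{Dr} V.G. Drinfeld, \emph{Quantum groups}, Proc. ICM (Berkeley, 1986), 798.

\bibitem[GR]{GR} G. von Gehlen and V. Rittenberg, \emph{$Z_n$-symmetric quantum chains with an infinite set of conserved charges and $Z_n$ zero modes}, Nucl. Phys. B \textbf{257} (1985) 351.

\bibitem[GM]{GM} L. Gow and A. Molev, \emph{Representations of twisted $q$-Yangians}, Selecta Math. \textbf{16} (2010) 439; arXiv:0909.4905.

\bibitem[KLV]{KLV} V. Knibbeler, S. Lombardo and A.P. Veselov, \emph{Automorphic Lie algebras and modular forms}, arXiv:2002.09388.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Quantum groups at roots of $1$}, Geom. Dedicata \textbf{35} (1990) 89.

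\bibitem[Mi]{Mi} Y. Miao, \emph{Generalised Onsager algebra in quantum lattice models}, arXiv:2203.16594.

\bibitem[MRS]{MRS} A. Molev, E. Ragoucy and P. Sorba, \emph{Coideal subalgebras in quantum affine algebras}, Rev. Math. Phys. \textbf{15} (2003) 789.

\bibitem[NS]{NS} F. Nill and K. Szlach\'anyi, \emph{Quantum chains of Hopf algebras with quantum double cosymmetry}, Commun. Math. Phys. \textbf{187} (1997) 159.

\bibitem[On]{On} L. Onsager, \emph{Crystal statistics. I}, Phys. Rev. \textbf{65} (1944) 117.

\bibitem[PW]{PW} B. Parshall and J.-P. Wang, \emph{Quantum linear groups}, Mem. Amer. Math. Soc. \textbf{89} (1991), no. 439.

\bibitem[Sc]{Sc} M. Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. \textbf{130} (1968) 208.

\bibitem[St]{St} J.V. Stokman, \emph{Generalized Onsager algebras}, Algebr. Represent. Theory \textbf{23} (2020) 1523.

\bibitem[T90]{T90} V.O. Tarasov, \emph{Transfer matrix of the superintegrable chiral Potts model. Bethe ansatz spectrum}, Phys. Lett. A \textbf{147} (1990) 487.

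\bibitem[T93]{T93} V.O. Tarasov, \emph{Cyclic monodromy matrices for $sl(n)$ trigonometric $R$-matrices}, Commun. Math. Phys. \textbf{158} (1993) 459; arXiv:hep-th/9211105.

\bibitem[UI]{UI} D.B. Uglov and I.T. Ivanov, \emph{$sl(N)$ Onsager's algebra and integrability}, J. Stat. Phys. \textbf{82} (1996) 87; arXiv:hep-th/9502068.

\bibitem[VMY]{VMY} E. Vernier, Y. Miao and M. Yamazaki, \emph{Lattice non-invertible symmetry from non-commuting transfer matrices}, arXiv:2606.25660.

\bibitem[VOF]{VOF} E. Vernier, E. O'Brien and P. Fendley, \emph{Onsager symmetries in $U(1)$-invariant clock models}, J. Stat. Mech. (2019) 043107; arXiv:1812.09091.

\bibitem[WCCLV]{WCCLV} W. Wiesiolek, R. Couvreur, D. Chernyak, L. Lootens and F. Verstraete, \emph{What is the group of a quantum group? From $SL_q(2)$ to MPO representations of $SL(2)$}, arXiv:2202.06937.

\end{thebibliography}

\end{document}
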